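\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oish}{\widetilde{O}}
\newcommand{\dist}{\mathrm{dist}}

\title{Shortcut Set Lower Bounds from a Multiscale Alternation Product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that $O(m)$ shortcut edges cannot in general bring the diameter of an $n$-node, $m$-edge directed graph below $\Omega(n^{1/4})$, even when the maximum degree is three. The best previous bound was $\Omega(n^{2/9})$ [Hoppenworth--Xu--Xu SODA '25]. The exponent $1/4$ was recently obtained for the restricted class of \emph{certified} shortcut sets [Haeupler--Roeyskoe--Zhang '26], and our result shows that the restriction is unnecessary. We start from an alternation product used in additive spanner lower bounds, in which two parabolas share a coordinate, and run it at all scales at once for only a constant-factor increase in the size of the graph. The same method raises the hopbound lower bound for $O(m)$-size exact hopsets in undirected unweighted graphs from $\Omega(n^{2/7})$ to $\Omega(n^{1/3})$.
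\end{abstract}

\section{Introduction}\label{sec:intro}

Consider the task of deciding, in parallel, which nodes of a large directed graph $G$ can be reached from a given source. Breadth-first search does little work, but the number of rounds it needs can be as large as the diameter of $G$. The standard remedy is to first add edges that lower the diameter without changing reachability. If $G$ has $n$ nodes and $m$ edges, then $O(m)$ new edges can be added before the work of the search increases asymptotically, so this is the natural budget.

\begin{definition}[Shortcut Sets]
A \emph{shortcut set} of a directed graph $G$ is a set $H$ of edges from the transitive closure of $G$. The \emph{diameter} of $G\cup H$ is the largest finite distance in $G \cup H$.
\end{definition}

Thorup \cite{Tho92} conjectured that $O(m)$ shortcuts always suffice for polylogarithmic diameter, and Hesse \cite{Hes03} disproved the conjecture. On the positive side, Kogan and Parter improved on the sampling bound of Ullman and Yannakakis \cite{UY91}:

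\begin{theorem}[\cite{KP22}]
Every $n$-node directed graph has a shortcut set of size $\Oish(n)$ that reduces its diameter to $\Oish(n^{1/3})$.
\end{theorem}

\begin{table}[t]
\centering
\begin{tabular}{|l||lc|lc|}
\hline
 & \multicolumn{2}{c|}{$O(n)$ shortcuts} & \multicolumn{2}{c|}{$O(m)$ shortcuts}\\
\hline
Diameter lower bound & $\Omega(n^{1/17})$ & \cite{Hes03} & $\Omega(n^{1/17})$ & \cite{Hes03}\\
 & $\Omega(n^{1/6})$ & \cite{HP21} & $\Omega(n^{1/11})$ & \cite{HP21}\\
 & $\widetilde\Omega(n^{1/4})$ & \cite{BH23} & $\Omega(n^{1/8})$ & \cite{LVWX22}\\
 & $\Omega(n^{1/4})$ & \cite{VXX24} & $\Omega(n^{1/5})$ & \cite{VXX24}\\
 & & & $\Omega(n^{2/9})$ & \cite{HXX25}\\
 & & & $\boldsymbol{\Omega(n^{1/4})}$ & \textbf{this paper}\\
\hline
\end{tabular}
\caption{Lower bounds for unrestricted shortcut sets of linear size.}
\label{tbl:prior}
\end{table}

Table~\ref{tbl:prior} lists the lower bounds proved since Hesse's. Those for $O(m)$ shortcuts have trailed those for the smaller budget of $O(n)$ by a polynomial factor. We remove this discrepancy.

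\begin{theorem}[Main Result]\label{thm:main}
For infinitely many $n$ there is an $n$-node directed acyclic graph $G$ of maximum total degree $3$ with the following property. For every $B\ge 1$ and every shortcut set $H$ with $|H|\le Bn$, the diameter of $G\cup H$ is $\Omega(n^{1/4}/B^4)$.

In particular, $O(m)$ shortcuts leave diameter $\Omega(n^{1/4})$, and $m^{1+o(1)}$ shortcuts leave diameter at least $n^{1/4-o(1)}$.
\end{theorem}

We first describe the question that this theorem answers. Section~\ref{sec:additional} then gives our results for hopsets and for larger budgets.

\subsection{Our Contribution and What Remains Open}

Haeupler, Roeyskoe, and Zhang \cite{HRZ26} call a shortcut set $H$ \emph{certified} if each edge $(u,v)\in H$ is accompanied by two edges $(u,w),(w,v)$ of $G\cup H$. For certified sets of size $\Oish(m)$ they prove a diameter lower bound of $\widetilde\Omega(n^{1/4})$. Certification matters because a certified set needs $\Omega(L)$ edges to halve a unique path of length $L$, whereas an arbitrary set needs one. Lower bounds for arbitrary sets must therefore pack many more paths into the graph, and earlier constructions pay for these paths with a polynomial factor in the number of nodes. For this reason, \cite{HRZ26} describe $\Omega(n^{1/4})$ without certification as seemingly out of reach. The bound of \cite{HXX25} has remained the best for arbitrary shortcut sets; see also \cite{BFHHS26}.

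Theorem~\ref{thm:main} proves the unrestricted bound, by showing that the extra paths can be had for a constant factor. Consequently, an algorithm that adds $m^{1+o(1)}$ shortcuts and then runs breadth-first search needs $n^{1/4-o(1)}$ rounds in the worst case, however it finds the shortcuts.

We do not determine the optimal exponent for shortcut sets, and we do not improve the exponent $1/4$ for $O(n)$ shortcuts. Any further polynomial improvement for $O(m)$ shortcuts would now improve that bound too. Our arguments also do not cover shortcuts that may use new (Steiner) nodes, which are studied in \cite{BFHHS26}.

\subsection{Additional Results}\label{sec:additional}

Hopsets are the analogue of shortcut sets for distances.

\begin{definition}[Exact Hopsets]
An \emph{exact hopset} of a graph $G$ is a set $H$ of additional edges, where $(u,v)\in H$ has weight $\dist_G(u,v)$. Its \emph{hopbound} is the least $\beta$ such that every pair $s,t$ at finite distance is joined in $G\cup H$ by a path of weight $\dist_G(s,t)$ with at most $\beta$ edges.
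\end{definition}

Sampling gives size $O(n)$ and hopbound $\Oish(n^{1/2})$ \cite{UY91}, and this is tight for weighted graphs \cite{BH23}. For unweighted graphs and $O(m)$ edges, the best lower bound was $\Omega(n^{2/7})$ \cite{HXX25}, while $\widetilde\Omega(n^{1/3})$ was known for certified hopsets \cite{HRZ26}. Here too we remove the certification requirement.

\begin{theorem}\label{thm:hopset}
For infinitely many $n$ there is an $n$-node undirected unweighted graph of maximum degree at most $4$ on which, for every $B\ge1$, every exact hopset with at most $Bn$ edges has hopbound $\Omega(n^{1/3}/B^4)$. In particular, exact hopsets of size $O(m)$ have hopbound $\Omega(n^{1/3})$.
\end{theorem}

The graph in Theorem~\ref{thm:main} works for all budgets simultaneously. If the graph may depend on the budget, then the dependence on $B$ improves.

\begin{theorem}\label{thm:tradeoff}
Fix an integer $d\ge2$. For all $n\ge2$ and $B\ge1$:
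\begin{enumerate}
\item there is an $n$-node directed acyclic graph on which any $Bn$ shortcuts leave diameter $\Omega\big(n^{1/(d+2)}/B^{1/d}\big)$;
\item there is an $n$-node directed acyclic graph, with $m$ edges, on which any $Bm$ shortcuts leave diameter $\Omega\big(n^{1/(d+2)}/B^{1/(d-1)}\big)$.
\end{enumerate}
\end{theorem}

For example, $d=2$ shows that $p\ge n$ shortcuts leave diameter $\Omega(n^{3/4}/p^{1/2})$. This exceeds the bound $\Omega(n/p^{3/4})$ of \cite{VXX24} by a factor of $(p/n)^{1/4}$.

\section{Technical Overview}\label{sec:overview}

Sections~\ref{sec:framework} and~\ref{sec:altprod} describe the ideas that we take from earlier work, and Section~\ref{sec:ours} describes what is new. The discussion is informal, and the later proofs do not depend on it.

\subsection{The critical path framework}\label{sec:framework}

Following \cite{Hes03}, we build a layered graph with $\Theta(L)$ layers of $N$ nodes each. It has a family of \emph{critical paths} from the first layer to the last, each of which is the only path between its endpoints. A shortcut can help a critical path only if both of its ends lie on that path.

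In the early constructions, critical paths were nearly disjoint. Bodwin and Hoppenworth \cite{BH23} allowed them to overlap, and varied the edges from layer to layer so that longer subpaths are shared by fewer critical paths. This approach was developed further in \cite{VXX24,HXX25}. The accounting is as follows. Suppose that any two nodes $h$ layers apart lie on a random critical path with probability at most $1/(Nf(h))$. A shortcut between them saves at most $h/(Nf(h))$ edges in expectation, and so $O(NL)$ such shortcuts save $O(Lh/f(h))$ edges. If
\begin{equation}\label{eq:goal}
f(h)/h\longrightarrow\infty \qquad\text{as } h\to\infty,
\end{equation}
then the long shortcuts save only a small fraction of the path. Shortcuts of constant length save only a constant factor, so the diameter stays $\Omega(L)$. Our goal is therefore to achieve \eqref{eq:goal} with constant average degree and with $N$ as small as possible.

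\subsection{The alternation product of two parabolas}\label{sec:altprod}

Each layer is a box of integer points, and each edge adds a vector from a prescribed set. In an \emph{alternation product} \cite{Hes03}, two planar sets of vectors take turns. Hesse gave each set its own two coordinates, and Lu, Vassilevska Williams, Wein, and Xu \cite{LVWX22} showed that one coordinate can be shared.

We use the form of the product that Bodwin, Hoppenworth, Vassilevska Williams, Wein, and Xu \cite{BHVWX24} isolated from \cite{VXX24} for their additive spanner lower bound. The steps alternate between vectors $(x_1,0,x_1^2)$ and $(0,x_2,x_2^2)$, so that two consecutive steps, which we call a \emph{round}, add a point of the paraboloid $(x_1,x_2,x_1^2+x_2^2)$. Uniqueness of a critical path is proved by projecting onto a normal vector of the paraboloid. Written as $(-\theta_1,-\theta_2,1)$, this vector has one free slope for each parabola, and each step of the critical path minimizes the projection on its own.

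We rely on the fact that this proof never compares the vectors offered in different rounds. Every round may offer a different set, provided that a critical path keeps its slopes $\theta_1,\theta_2$ fixed.

\subsection{Our construction: one product at every scale}\label{sec:ours}

\paragraph{Dilating and rounding.}
With parabolas of constant size we have $N=O(L^3)$ and $n=O(L^4)$, as we want, but $f$ is bounded. Now dilate the parabola by a factor $g$ and round it up to the lattice, obtaining the points $(x,\lceil x^2/g\rceil)$ for $0\le x\le g$. These vectors have length $O(g)$. We show that the one minimizing $y-\theta x$ determines a typical slope $\theta$ to within about $g^{-2/3}$. The exponent $2/3$ is the classical one for convex lattice polygons \cite{Jar26,BL98}. Thus a single round at scale $g$ splits the critical paths through a node into about $g^{4/3}$ classes.

\paragraph{Scheduling the scales.}
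For a geometric sequence of scales $g$, we use scale $g$ once in every $g^{1+\delta}$ rounds, where $0<\delta<1/3$. These rounds contribute $O(L/g^{\delta})$ to the displacement of a path, and the sum over all scales is $O(L)$. Hence the layers still have size $O(L^3)$, and by the same sum the average degree is still constant. On the other hand, any $h$ consecutive rounds contain one at scale about $h^{1/(1+\delta)}$. So $f(h)$ is about $h^{4/(3+3\delta)}$, which gives \eqref{eq:goal}.

Table~\ref{tbl:why} shows why the product matters. One parabola separates too few paths to pay for its length, and two parabolas without a shared coordinate use one dimension too many.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Vectors in a round & Layer size & Classes at scale $g$ & Outcome\\
\hline
One parabola & $L^2$ & $g^{2/3}$ & \eqref{eq:goal} fails\\
Two parabolas, disjoint coordinates & $L^4$ & $g^{4/3}$ & $n^{1/5}$\\
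Two parabolas, one shared coordinate & $L^3$ & $g^{4/3}$ & $n^{1/4}$\\
\hline
\end{tabular}
\caption{Our schedule of scales, applied to three kinds of rounds.}
\label{tbl:why}
\end{table}

\paragraph{Hopsets.}
For hopsets, critical paths need only be unique \emph{shortest} paths. The length of a path can then serve as the shared coordinate, which saves a factor of $L$ in the number of nodes. In an unweighted graph we must pay for lengths by subdividing edges, and subdividing all the options at scale $g$ would be too expensive. We instead offer the sides of the convex hull one at a time; their total length is only $O(g)$.

\section{Preliminaries}

\begin{itemize}
\item We write $[N]=\{1,\dots,N\}$. The vectors $\vec e_1,\vec e_2,\dots$ are the standard basis, and $\langle\cdot,\cdot\rangle$ is the standard inner product. For a real number $z$, $\|z\|$ is the distance from $z$ to the nearest integer.
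\item Hidden constants depend only on the number $d$ of factors in the product. Theorems~\ref{thm:main} and~\ref{thm:hopset} use $d=2$.
\item We fix $K=512$, and for integers $j\ge0$ we set
\[
g_j=K^{3j},\qquad T_j=2^jg_j,\qquad \rho_j=2^{j/2}K^{-2j}.
\]
These are the scale, the period, and the precision of level $j$. The sequence $\rho_j$ decreases from $\rho_0=1$, and
\begin{equation}\label{eq:params}
T_j\rho_j^2=(4/K)^j=128^{-j},\qquad T_j=128^{4j},\qquad T_{j+1}=2K^3T_j.
\end{equation}
\item The only outside result that our proofs use is Dirichlet's approximation theorem: for every real $\theta$ and integer $Q\ge1$, there are coprime integers $p,q$ with $1\le q\le Q$ and $|q\theta-p|\le 1/Q$.
\end{itemize}

\section{Vector Sets $W(g)$}\label{sec:vectors}

This section constructs the vectors used in both lower bounds. Fix a positive integer $r$. Values $r>1$ are needed only for Theorem~\ref{thm:tradeoff}.

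\begin{definition}[$W(g)$ and $\vec w_g(\theta)$]
For a positive integer $g$, let
\[
W(g)=\big\{(x,\lceil x^2/g\rceil)\ \big|\ x\in\{0,1,\dots,gr\}\big\}.
\]
For an irrational $\theta\in(0,2r)$, let $\vec w_g(\theta)$ be the point $(x,y)\in W(g)$ that minimizes $y-\theta x$.
\end{definition}

The minimizer is unique, since for irrational $\theta$ the function $y-\theta x$ is injective on $\mathbb Z^2$. Every $(x,y)\in W(g)$ satisfies $0\le x\le gr$ and $0\le y\le gr^2$.

\begin{theorem}[Properties of the Vector Sets]\label{thm:vectors}
For all positive integers $r,L$, there are positive integers $g(1),\dots,g(L)$ and a set $\Gamma\subseteq(0,2r)$ of irrational numbers, of positive Lebesgue measure, such that:
\begin{enumerate}
\item $L\le\sum_{k=1}^L g(k)\le 2L$.
\item For every $j\ge0$, any $T_j$ consecutive integers in $[L]$ include an integer $k$ such that, for $\theta$ uniform in $\Gamma$,
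\[
\Pr\big[\vec w_{g(k)}(\theta)=\vec w\big]\le \frac{20\rho_j}{r}\qquad\text{for every }\vec w\in W(g(k)).
\]
\end{enumerate}
\end{theorem}

We prove the theorem in three steps: we locate the minimizer, choose $\Gamma$, and then choose the scales $g(k)$.

\subsection{Locating the Minimizer}

On the real parabola $y=x^2/g$, the function $y-\theta x$ is smallest at $x=g\theta/2$. A rational approximation of $\theta$ limits how far rounding can move this minimum.

\begin{lemma}\label{lem:locate}
Let $\theta\in(0,2r)$ be irrational, and let $p,q$ be coprime integers with $1\le q\le g$ and $|\theta-p/q|\le1/q^2$. Then the first coordinate $\hat x$ of $\vec w_g(\theta)$ satisfies
\[
(\hat x-g\theta/2)^2\le q^2+3g/q .
\]
\end{lemma}

\begin{proof}
Let $x^*=g\theta/2$, so that $0<x^*<gr$. Define
\begin{equation}\label{eq:excess}
F(x,y)=y-\theta x+\frac{g\theta^2}{4}=\frac{(x-x^*)^2}{g}+\Big(y-\frac{x^2}{g}\Big).
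\end{equation}
The point $\vec w_g(\theta)$ minimizes $F$ over $W(g)$. We will exhibit a point of $W(g)$ at which $F$ is small.

Let $x_0=\min\{\lfloor x^*\rfloor,\ gr-q\}$. Then $0\le x_0\le x^*\le x_0+q\le gr$. For $i\in\{0,\dots,q-1\}$ and $y\in\mathbb Z$, we have
\[
F(x_0+i,y)=F(x_0,0)+\Big(y-\frac{ip}{q}\Big)-i\Big(\theta-\frac pq\Big).
\]
The last term has absolute value at most $1/q$. Since $p$ and $q$ are coprime, $y-ip/q$ ranges over all integer multiples of $1/q$. We can therefore choose $i$ and $y$ so that the sum of the first two terms is between $q^2/g+1/q$ and $q^2/g+2/q$. With $x=x_0+i$, this gives
\[
q^2/g\le F(x,y)\le q^2/g+3/q .
\]
Since $|x-x^*|\le q$, the lower bound and \eqref{eq:excess} imply $y\ge x^2/g$, and hence $y\ge\lceil x^2/g\rceil$. The upper bound then shows that $F\le q^2/g+3/q$ at the point $(x,\lceil x^2/g\rceil)\in W(g)$.

Finally, $\vec w_g(\theta)$ lies on or above the parabola, so \eqref{eq:excess} gives
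\[
(\hat x-x^*)^2/g\le F(\vec w_g(\theta))\le q^2/g+3/q. \qedhere
\]
\end{proof}

\subsection{Set of Slopes $\Gamma$}

Lemma~\ref{lem:locate} is weak when $q$ is small, so we discard the slopes that are too close to a fraction with a small denominator.

\begin{definition}[$\Gamma$]
Let $\Gamma$ be the set of irrational $\theta\in(0,2r)$ such that $\|q\theta\|>K^{-j}$ for all integers $j\ge0$ and all integers $q$ with $1\le q\le K^j/2^{j+3}$.
\end{definition}

\begin{claim}\label{clm:measure}
The set $\Gamma$ has measure at least $r$.
\end{claim}

\begin{proof}
Let $\theta$ be uniform in $(0,2r)$. For every positive integer $q$, the number $q\theta$ is uniform modulo $1$, so $\Pr[\|q\theta\|\le K^{-j}]\le2K^{-j}$. By a union bound,
\[
\Pr[\theta\notin\Gamma]\le\sum_{j\ge0}\frac{K^j}{2^{j+3}}\cdot 2K^{-j}=\frac12. \qedhere
\]
\end{proof}

\begin{claim}\label{clm:anti}
Let $\theta$ be uniform in $\Gamma$. For every $j\ge0$ and $\vec w\in W(g_j)$, we have $\Pr[\vec w_{g_j}(\theta)=\vec w]\le20\rho_j/r$.
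\end{claim}

\begin{proof}
Write $\vec w=(x,y)$ and $Q=K^j$, so that $g_j=Q^3$. Consider any $\theta\in\Gamma$ with $\vec w_{g_j}(\theta)=\vec w$. Dirichlet's theorem gives coprime $p,q$ with $1\le q\le Q$ and $|q\theta-p|\le1/Q$. In particular, $|\theta-p/q|\le1/q^2$. Since $\theta\in\Gamma$, we must have $q>Q/2^{j+3}$. Lemma~\ref{lem:locate} now gives
\[
(x-g_j\theta/2)^2\le Q^2+24\cdot2^jQ^2\le25\cdot2^jQ^2 .
\]
Hence $|\theta-2x/g_j|\le10\cdot2^{j/2}Q^{-2}=10\rho_j$. All such $\theta$ therefore lie in one interval of length $20\rho_j$, and the bound follows from Claim~\ref{clm:measure}.
\end{proof}

\subsection{Schedule of Scales}

The \emph{level} of $k\in[L]$ is the largest $j\ge0$ such that $T_j$ divides $k$. It exists because $T_0=1$. If $k$ has level $j$, we set $g(k)=g_j$.

\begin{proof}[Proof of Theorem~\ref{thm:vectors}]
At most $L/T_j$ integers in $[L]$ have level $j$. Therefore
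\[
L\le\sum_{k=1}^Lg(k)\le\sum_{j\ge0}\frac{L}{T_j}\,g_j=L\sum_{j\ge0}2^{-j}=2L,
\]
which is Property 1. Any $T_j$ consecutive integers include a multiple $k$ of $T_j$, and this $k$ has some level $j'\ge j$. Property 2 follows from Claim~\ref{clm:anti} at level $j'$, since $\rho_{j'}\le\rho_j$.
\end{proof}

\section{Spread Paths}\label{sec:spread}

We next state the counting argument of Section~\ref{sec:framework} in a form that applies to both shortcut sets and hopsets. It is a version of the potential argument in \cite{BH23,VXX24}.

\begin{definition}[Clocks and Spread Paths]
A \emph{clock} on a directed or undirected graph $G=(V,E)$ is a function $\tau:V\to\{0,\dots,L\}$ such that $|\tau(u)-\tau(v)|\le1$ for every edge $(u,v)$. The \emph{span} of a pair of nodes $u,v$ is $|\tau(u)-\tau(v)|$. A random path $\pi$ in $G$ is \emph{$\kappa$-spread} if:
\begin{itemize}
\item it always starts at a node with $\tau=0$ and ends at a node with $\tau=L$; and
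\item for every $j\ge0$ and every pair $u,v$ of span at least $2T_j$, we have $\Pr[u,v\in\pi]\le\kappa\rho_j^2$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:count}
Let $\pi$ be a $\kappa$-spread random path in $G$, let $j\ge0$ be an integer, and let $H$ be a set of additional edges with
\[
|H|\le\frac{128^{j}L}{8K^3\kappa}.
\]
Then some outcome $\pi^*$ of $\pi$, with endpoints $s,t$, has the following property. Every $s\leadsto t$ path in $G\cup H$ whose nodes all lie on $\pi^*$ has at least $L/(4T_j)$ edges.
\end{lemma}

\begin{proof}
Call an edge \emph{long} if its span is at least $2T_j$. No edge of $G$ is long. Let $(u,v)\in H$ be a long edge of span $h$, and choose $j'\ge j$ with $2T_{j'}\le h<2T_{j'+1}$. By \eqref{eq:params},
\[
h\cdot\Pr[u,v\in\pi]\le4K^3T_{j'}\cdot\kappa\rho_{j'}^2=4K^3\kappa\cdot128^{-j'}\le4K^3\kappa\cdot128^{-j}.
\]
Summing over $H$, the expected total span of the long edges with both ends on $\pi$ is at most $L/2$. Fix an outcome $\pi^*$ for which this total is at most $L/2$.

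The spans of the edges of any $s\leadsto t$ path sum to at least $L$. If all nodes of the path lie on $\pi^*$, then its long edges contribute at most $L/2$. Every other edge contributes less than $2T_j$, so there are at least $L/(4T_j)$ of them.
\end{proof}

\section{Shortcut Set Lower Bound}\label{sec:shortcut}

We now build the multiscale alternation product. The following theorem lists what we need from it.

\begin{theorem}[Properties of the Product Graph]\label{thm:product}
Fix $d\ge2$. For all positive integers $r,L$, there is a directed acyclic graph $G(d,r,L)=(V,E)$ with a clock $\tau:V\to\{0,\dots,L\}$ and a set $\Pi$ of critical paths such that:
\begin{enumerate}
\item $|V|=(dL+1)(4rL)^d(4dr^2L)=\Theta((rL)^{d+2})$ and $|E|\le3r|V|$.
\item Every path in $\Pi$ is the only path in $G$ between its endpoints.
\item There is a $\kappa$-spread random path with values in $\Pi$, where $\kappa=O\big(L/(r^d|V|)\big)$.
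\end{enumerate}
\end{theorem}

\subsection{Construction of $G$}

Let $g(1),\dots,g(L)$ and $\Gamma$ be given by Theorem~\ref{thm:vectors}.

\paragraph{Vertex Set $V$.}
\begin{itemize}
\item There are $dL+1$ layers, numbered from $0$ to $dL$. Each is a copy of the box
\[
X=[4rL]^d\times[4dr^2L]\subseteq\mathbb Z^{d+1}.
\]
\item A node $v$ in layer $\ell$ has clock value $\tau(v)=\lfloor\ell/d\rfloor$.
\end{itemize}

\paragraph{Edge Set $E$.}
\begin{itemize}
\item For $k\in[L]$ and $i\in[d]$, \emph{step} $(k,i)$ consists of the edges from layer $d(k-1)+i-1$ to layer $d(k-1)+i$. The steps $(k,1),\dots,(k,d)$ form \emph{round} $k$.
\item In step $(k,i)$, for every $z\in X$ and $(x,y)\in W(g(k))$, there is an edge from $z$ to $z+x\vec e_i+y\vec e_{d+1}$, provided that this point is in $X$. We say that the edge \emph{uses} $(x,y)$.
\end{itemize}

\paragraph{Critical Paths $\Pi$.}
\begin{itemize}
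\item Let $S=[2rL]^d\times[2dr^2L]$, viewed as a subset of layer $0$.
\item For $s\in S$ and $\vec\theta=(\theta_1,\dots,\theta_d)\in\Gamma^d$, the critical path $\pi(s,\vec\theta)$ starts at $s$ and uses $\vec w_{g(k)}(\theta_i)$ in step $(k,i)$.
\item This path stays in $X$, and so reaches the last layer. Indeed, no coordinate decreases, each of the first $d$ coordinates increases by at most $r\sum_kg(k)\le2rL$, and the last increases by at most $dr^2\sum_kg(k)\le2dr^2L$.
\item The \emph{random critical path} is $\pi(s,\vec\theta)$, where $s\in S$ and $\theta_1,\dots,\theta_d\in\Gamma$ are uniform and independent.
\end{itemize}

\subsection{Properties of $G$}

\begin{claim}\label{clm:unique}
Every critical path is the only path between its endpoints. The same holds for each of its subpaths.
\end{claim}

\begin{proof}
Consider $\pi=\pi(s,\vec\theta)$, with final node $t$, and let $\vec c=(-\theta_1,\dots,-\theta_d,1)$. Every $s\leadsto t$ path has exactly one edge in each step. An edge of step $(k,i)$ that uses $(x,y)$ changes the inner product of the current point with $\vec c$ by $y-\theta_ix$. This change is uniquely minimized by $\vec w_{g(k)}(\theta_i)$, which is the choice made by $\pi$. The changes along any $s\leadsto t$ path sum to $\langle\vec c,t-s\rangle$, as they do along $\pi$. So the path must make the minimizing choice in every step, and it equals $\pi$.

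An alternative to a subpath of $\pi$ would give an alternative to $\pi$, which proves the second statement.
\end{proof}

\begin{claim}\label{clm:spread}
The random critical path is $\kappa$-spread for $\kappa=(20/r)^d/|S|$.
\end{claim}

\begin{proof}
The path starts at clock value $0$ and ends at clock value $L$. Let $u,v$ satisfy $\tau(v)-\tau(u)\ge2T_j$. We may assume that some critical path $\pi(s^*,\vec\theta^*)$ contains both nodes, since otherwise the probability is zero.

The rounds $\tau(u)+2,\dots,\tau(v)$ lie entirely between the layers of $u$ and $v$, and there are at least $2T_j-1\ge T_j$ of them. Choose a round $k$ among them as in Property 2 of Theorem~\ref{thm:vectors}. By Claim~\ref{clm:unique}, any critical path $\pi(s,\vec\theta)$ through $u$ and $v$ agrees with $\pi(s^*,\vec\theta^*)$ between these nodes. Therefore
\[
\vec w_{g(k)}(\theta_i)=\vec w_{g(k)}(\theta^*_i)\qquad\text{for all }i\in[d].
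\]
The slopes are independent, so this event has probability at most $(20\rho_j/r)^d$.

For each fixed $\vec\theta$, the paths $\pi(s,\vec\theta)$ are translates of each other, so at most one $s\in S$ gives a path through $u$. Since $d\ge2$ and $\rho_j\le1$, we conclude that
\[
\Pr[u,v\in\pi(s,\vec\theta)]\le\frac{(20\rho_j/r)^d}{|S|}\le\kappa\rho_j^2. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Every edge goes from one layer to the next, so $G$ is acyclic and $\tau$ is a clock. We have $|V|=(dL+1)|X|$ and
\[
|E|\le|X|\cdot d\sum_{k=1}^L\big(rg(k)+1\big)\le 3r\cdot dL|X|\le3r|V|.
\]
Property 2 is Claim~\ref{clm:unique}. Property 3 follows from Claim~\ref{clm:spread}, because $|S|=|X|/2^{d+1}=\Theta(|V|/L)$.
\end{proof}

\subsection{Analysis of Shortcut Sets in $G$}

\begin{lemma}\label{lem:diameter}
For every $d\ge2$ there is a constant $c_d\in(0,1)$ such that the following holds. Let $G=G(d,r,L)$, let $j\ge0$ be an integer, and let $H$ be a shortcut set of $G$ with $|H|\le c_d\,128^j\,r^d\,|V|$. Then $G\cup H$ has diameter at least $L/(4T_j)$.
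\end{lemma}

\begin{proof}
By Property 3 of Theorem~\ref{thm:product}, the set $H$ satisfies the hypothesis of Lemma~\ref{lem:count} when $c_d$ is small enough. Let $\pi^*$ be the critical path given by that lemma, with endpoints $s,t$.

Let $v$ be a node on an $s\leadsto t$ path in $G\cup H$. Shortcuts do not change reachability, so in $G$ the node $s$ reaches $v$ and $v$ reaches $t$. As $G$ is acyclic, $v$ lies on an $s\leadsto t$ path of $G$, and this path must be $\pi^*$. Lemma~\ref{lem:count} therefore applies to every $s\leadsto t$ path in $G\cup H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G=G(2,1,L)=(V,E)$, so that $|V|=\Theta(L^4)$ and $|E|\le3|V|$. We first reduce the degrees. Replace each node $v$ by a directed path $P_v$ on $\max\{1,\deg(v)\}$ nodes, where $\deg(v)$ is the total degree. Attach the edges at $v$ to distinct nodes of $P_v$, with all incoming edges placed before all outgoing edges. The resulting graph $G'$ is acyclic and has maximum total degree $3$. Its number of nodes $n$ satisfies $|V|\le n\le|V|+2|E|\le7|V|$.

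Let $H'$ be a shortcut set of $G'$ with $|H'|\le Bn$. Contracting each $P_v$ and discarding loops turns $H'$ into a shortcut set $H$ of $G$ with $|H|\le7B|V|$. If $s$ reaches $t$ in $G$, then the first node of $P_s$ reaches the last node of $P_t$ in $G'$. Any path between these two nodes in $G'\cup H'$ contracts to an $s\leadsto t$ walk in $G\cup H$ with no more edges. So the diameter of $G'\cup H'$ is at least that of $G\cup H$.

Let $j$ be the least nonnegative integer with $c_2\,128^j\ge7B$. Then $128^j=O(B)$, and so $T_j=O(B^4)$ by \eqref{eq:params}. By Lemma~\ref{lem:diameter}, the diameter is at least $L/(4T_j)=\Omega(n^{1/4}/B^4)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
For part 1, let $r=\lceil(2^{d+2}B/c_d)^{1/d}\rceil$. For part 2, let $r=\lceil(3B/c_d)^{1/(d-1)}\rceil$. In both cases the claimed diameter is $\Omega(n^{1/(d+2)}/r)$. If $G(d,r,1)$ has more than $n$ nodes, then $n^{1/(d+2)}/r=O(1)$, and a graph with a single edge suffices.

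Otherwise, let $L$ be the largest integer for which $G(d,r,L)=(V,E)$ has at most $n$ nodes, and pad this graph with isolated nodes. Increasing $L$ by one multiplies $|V|$ by at most $2^{d+2}$. Hence $n\le2^{d+2}|V|$ and $L=\Theta(n^{1/(d+2)}/r)$. In part 1 the budget is $Bn\le c_dr^d|V|$, and in part 2 it is $Bm\le3Br|V|\le c_dr^d|V|$. Lemma~\ref{lem:diameter} with $j=0$ gives diameter at least $L/4$.
\end{proof}

\section{Hopset Lower Bound}\label{sec:hopset}

In this section $r=1$, so $\Gamma\subseteq(0,2)$, and the product has two factors. We make two changes to the construction of Section~\ref{sec:shortcut}.
\begin{itemize}
\item \textbf{Lengths.} The shared coordinate is replaced by path length. We pad the lengths so that traveling backward never helps; a similar padding is used in \cite{HXX25} to pass from acyclic graphs to undirected ones.
\item \textbf{Stages.} Each step is broken into a sequence of two-way choices, one for each side of a convex hull. Layers with two options go back to \cite{BH23}.
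\end{itemize}

\subsection{Construction of $G_U$}

\paragraph{Sides of $W(g)$.}
The lower boundary of the convex hull of $W(g)$ is a polygonal chain from $(0,0)$ to $(g,g)$. We call its edge vectors $(q,p)$, listed from left to right, the \emph{sides} of $W(g)$.

\begin{claim}\label{clm:sides}
The sides $(q,p)$ of $W(g)$ are integer vectors with $q\ge1$ and $p\ge0$, and they sum to $(g,g)$. For $\theta\in\Gamma$, the point $\vec w_g(\theta)$ is the sum of the sides with $p<\theta q$.
\end{claim}

\begin{proof}
The first statement holds because $\lceil x^2/g\rceil$ is nondecreasing for $x\ge0$. For the second, the unique minimizer of $y-\theta x$ is a vertex of the chain. Traversing a side changes $y-\theta x$ by $p-\theta q$, which is nonzero. The slopes $p/q$ increase from left to right, so the sides with a negative change form a prefix of the chain. The minimum is attained at the end of this prefix.
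\end{proof}

\paragraph{Stages.}
\begin{itemize}
\item Round $k\in[L]$ consists of one \emph{stage} for each side of $W(g(k))$ with axis $1$, followed by one stage for each side of $W(g(k))$ with axis $2$.
\item Number all stages $1,\dots,M$ in order. Stage $b$ has an axis $i_b\in\{1,2\}$ and a side $(q_b,p_b)$. By Claim~\ref{clm:sides} and Theorem~\ref{thm:vectors},
\begin{equation}\label{eq:total}
2L\le\sum_{b=1}^Mq_b=\sum_{b=1}^Mp_b=2\sum_{k=1}^Lg(k)\le4L.
\end{equation}
\end{itemize}

\paragraph{Nodes and Edges.}
\begin{itemize}
\item The undirected graph $G_U$ has a \emph{grid node} $(b,z)$ for each $b\in\{0,\dots,M\}$ and $z\in[4L]^2$.
\item For each stage $b$ and each $z\in[4L]^2$, a \emph{straight link} of length $2q_b$ joins $(b-1,z)$ to $(b,z)$. A \emph{shifted link} of length $2q_b+p_b$ joins $(b-1,z)$ to $(b,z+q_b\vec e_{i_b})$, if the latter node exists. Each link is a path of unweighted edges with its own internal nodes.
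\item The clock value of $(b,z)$, and of every internal node of a link of stage $b+1$, is the number of rounds whose stages all have index at most $b$. Each edge changes this value by at most $1$.
\end{itemize}
Every grid node meets at most four links, so the maximum degree is at most $4$. For each $z$, stage $b$ contributes between $2q_b$ and $4q_b+p_b$ nodes. By \eqref{eq:total}, $G_U$ has $n=\Theta(L^3)$ nodes.

\paragraph{Critical Paths.}
\begin{itemize}
\item For $z\in[2L]^2$ and $\vec\theta\in\Gamma^2$, the critical path $\pi(z,\vec\theta)$ starts at $(0,z)$. In stage $b$ it takes the shifted link if $p_b<\theta_{i_b}q_b$, and the straight link otherwise.
\item Each coordinate increases by at most $\sum_kg(k)\le2L$ in total, so all these links exist.
\item The random critical path is obtained by choosing $z,\theta_1,\theta_2$ uniformly and independently.
\end{itemize}

\subsection{Analysis of $G_U$}

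We compare the length of each link with the progress that it makes in a fixed direction. This follows the analysis by move length differences in \cite{BHVWX24}, which originates in \cite{BH22}.

\begin{claim}\label{clm:usp}
Every critical path, and hence each of its subpaths, is the unique shortest path between its endpoints in $G_U$.
\end{claim}

\begin{proof}
Fix a critical path with slopes $\vec\theta$ and endpoints $s,t$. Let $\delta_b=p_b-\theta_{i_b}q_b$. Then $\delta_b\ne0$, and $\delta_b>-2q_b$ because $p_b\ge0$ and $\theta_{i_b}<2$. Define a potential on the grid nodes by
\[
\Phi(b,z)=\langle\vec\theta,z\rangle+\sum_{a=1}^{b}\big(2q_a+\min\{0,\delta_a\}\big).
\]
The \emph{slack} of a traversal of a link is its length minus the change in $\Phi$. For a link of stage $b$ there are three cases.
\begin{itemize}
\item \textbf{Straight link, forward.} The change in $\Phi$ is $2q_b+\min\{0,\delta_b\}>0$. The slack is $\max\{0,-\delta_b\}$.
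\item \textbf{Shifted link, forward.} The change in $\Phi$ is $\theta_{i_b}q_b+2q_b+\min\{0,\delta_b\}>0$. The slack is $\max\{0,\delta_b\}$.
\item \textbf{Either link, backward.} The change in $\Phi$ is negative, so the slack is positive.
\end{itemize}
Thus every slack is nonnegative, and a slack is zero exactly when the link is traversed forward and is of the type that the critical path takes in that stage.

A simple $s\leadsto t$ path is a sequence of complete traversals of links. Its length is $\Phi(t)-\Phi(s)$ plus the sum of their slacks. The critical path is the only such path with total slack zero, so it is the unique shortest one.
\end{proof}

\begin{claim}\label{clm:spreadU}
The random critical path in $G_U$ is $\kappa$-spread for $\kappa=100/L^2$.
\end{claim}

\begin{proof}
The path starts at clock value $0$ and ends at clock value $L$. Let $\tau(v)-\tau(u)\ge2T_j$. A critical path through $u$ and $v$ traverses all of the rounds $\tau(u)+2,\dots,\tau(v)$ between these two nodes. There are at least $T_j$ such rounds, so we can choose a round $k$ among them as in Property 2 of Theorem~\ref{thm:vectors}.

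By Claim~\ref{clm:usp}, all critical paths through $u$ and $v$ have the same subpath between them. In particular, they take shifted links in the same stages of round $k$. By Claim~\ref{clm:sides}, these stages determine both $\vec w_{g(k)}(\theta_1)$ and $\vec w_{g(k)}(\theta_2)$. The probability that $\vec\theta$ produces these two values is at most $(20\rho_j)^2$.

For fixed $\vec\theta$, the $4L^2$ critical paths are node-disjoint translates of each other, so at most one contains $u$. Hence $\Pr[u,v\in\pi(z,\vec\theta)]\le400\rho_j^2/(4L^2)=\kappa\rho_j^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hopset}]
Let $H$ be an exact hopset of $G_U$ with $|H|\le Bn$. Let $j$ be the least nonnegative integer with
\[
Bn\le\frac{128^jL^3}{800K^3}.
\]
Since $n=\Theta(L^3)$, we have $128^j=O(B)$ and $T_j=O(B^4)$. By Claim~\ref{clm:spreadU}, Lemma~\ref{lem:count} applies. It gives a critical path $\pi^*$ with endpoints $s,t$.

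Consider any $s\leadsto t$ path in $G_U\cup H$ of weight $\dist_{G_U}(s,t)$. Edges of $H$ are weighted by true distances, so every node $v$ of this path satisfies
\[
\dist_{G_U}(s,v)+\dist_{G_U}(v,t)=\dist_{G_U}(s,t).
\]
By Claim~\ref{clm:usp}, every such node lies on $\pi^*$. Lemma~\ref{lem:count} then shows that the path has at least $L/(4T_j)=\Omega(n^{1/3}/B^4)$ edges.
\end{proof}

\begin{thebibliography}{BHVWX24}

\bibitem[BFHHS26]{BFHHS26}
A.~Bernstein, H.~Fleischmann, B.~Haeupler, G.~Hoppenworth, and T.~Saranurak.
Polynomial lower bounds for Steiner shortcuts via test functions.
arXiv:2611.07043, 2026.

\bibitem[BH22]{BH22}
G.~Bodwin and G.~Hoppenworth.
New additive spanner lower bounds by an unlayered obstacle product.
In \emph{FOCS}, 2022.

\bibitem[BH23]{BH23}
G.~Bodwin and G.~Hoppenworth.
Folklore sampling is optimal for exact hopsets: Confirming the $\sqrt n$ barrier.
In \emph{FOCS}, 2023. arXiv:2304.02193.

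\bibitem[BHVWX24]{BHVWX24}
G.~Bodwin, G.~Hoppenworth, V.~Vassilevska Williams, N.~Wein, and Z.~Xu.
Additive spanner lower bounds with optimal inner graph structure.
In \emph{ICALP}, 2024.

\bibitem[BL98]{BL98}
I.~B\'ar\'any and D.~G.~Larman.
The convex hull of the integer points in a large ball.
\emph{Mathematische Annalen}, 312, 1998.

\bibitem[Hes03]{Hes03}
W.~Hesse.
Directed graphs requiring large numbers of shortcuts.
In \emph{SODA}, 2003.

\bibitem[HP21]{HP21}
S.-E.~Huang and S.~Pettie.
Lower bounds on sparse spanners, emulators, and diameter-reducing shortcuts.
\emph{SIAM Journal on Discrete Mathematics}, 35, 2021. arXiv:1802.06271.

\bibitem[HRZ26]{HRZ26}
B.~Haeupler, A.~Roeyskoe, and Z.~Zhang.
Better diameter bounds for efficient shortcuts and a structural criterion for constructiveness.
arXiv:2602.10747, 2026.

\bibitem[HXX25]{HXX25}
G.~Hoppenworth, Y.~Xu, and Z.~Xu.
New separations and reductions for directed preservers and hopsets.
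In \emph{SODA}, 2025. arXiv:2411.08151.

\bibitem[Jar26]{Jar26}
V.~Jarn\'ik.
\"Uber die Gitterpunkte auf konvexen Kurven.
\emph{Mathematische Zeitschrift}, 24, 1926.

\bibitem[KP22]{KP22}
S.~Kogan and M.~Parter.
New diameter-reducing shortcuts and directed hopsets: Breaking the $\sqrt n$ barrier.
In \emph{SODA}, 2022. arXiv:2111.13240.

\bibitem[LVWX22]{LVWX22}
K.~Lu, V.~Vassilevska Williams, N.~Wein, and Z.~Xu.
Better lower bounds for shortcut sets and additive spanners via an improved alternation product.
In \emph{SODA}, 2022. arXiv:2110.15809.

\bibitem[Tho92]{Tho92}
M.~Thorup.
On shortcutting digraphs.
In \emph{WG}, 1992.

\bibitem[UY91]{UY91}
J.~D.~Ullman and M.~Yannakakis.
High-probability parallel transitive-closure algorithms.
\emph{SIAM Journal on Computing}, 20, 1991.

\bibitem[VXX24]{VXX24}
V.~Vassilevska Williams, Y.~Xu, and Z.~Xu.
Simpler and higher lower bounds for shortcut sets.
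In \emph{SODA}, 2024. arXiv:2310.12051.

\end{thebibliography}

\end{document}
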